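\documentclass[twoside,10pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}
\def\R{\mathbb{R}}
\def\t{\theta}
\def\s{\sigma}
\def\k{\kappa}
\def\cv{c_{\nu}}
\def\En{\mathcal{E}}
\def\loc{\mathrm{loc}}
\newenvironment{proof}{\par\noindent\textbf{Proof}: }{\hfill$\Box$\par\medskip}
\newcommand{\step}[1]{\par\smallskip\underline{Step #1.}\quad}

\begin{document}

\title{\bf Global Well-Posedness of the One-Dimensional Compressible Navier-Stokes System with Arbitrary Bounded Initial Data}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Cauchy problem for a viscous, heat-conducting polytropic gas on the line when nothing is prescribed at spatial infinity. We prove that all bounded measurable initial data, with specific volume and temperature bounded away from zero, generate a unique global solution which is bounded on every finite time interval. No smallness, regularity, periodicity or convergence to far field states is required, and the adiabatic exponent $\gamma>1$ is arbitrary. The main step is a bound for the energy flux along suitably selected particle paths.

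\

\noindent{\it Key words and phrases:} compressible Navier-Stokes system, global existence, large data, infinite energy, almost periodic data
\end{abstract}

\section{Introduction}

In the Lagrangian mass coordinate $x\in\R$, the motion of a viscous and heat-conducting gas is governed by
\begin{equation}\label{ns}
\left\{
\begin{aligned}
&v_t-u_x=0,\\
&u_t+p_x=\mu\Big(\frac{u_x}{v}\Big)_x,\\
&E_t+(pu)_x=\Big(\k\frac{\t_x}{v}+\mu\frac{uu_x}{v}\Big)_x,
\end{aligned}
\right.
\end{equation}
where $v>0$ is the specific volume, $u$ the velocity and $\t>0$ the temperature. The gas is ideal and polytropic, with pressure and total energy
$$
p=\frac{R\t}{v},\qquad E=\cv\t+\frac{u^2}{2},\qquad \cv=\frac{R}{\gamma-1}.
$$
Here $\mu,\k,R>0$ and $\gamma>1$ are constants. After rescaling $(x,t)$ and $\t$, we take $\mu=R=1$; the positive constants $\k$ and $\cv$ remain arbitrary. We prescribe measurable initial data
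\begin{equation}\label{initial}
(v,u,\t)(x,0)=(v_0,u_0,\t_0)(x),\qquad x\in\R,
\end{equation}
and assume only that, for some $m_0\ge1$,
\begin{equation}\label{data}
m_0^{-1}\le v_0(x),\ \t_0(x)\le m_0,\qquad |u_0(x)|\le m_0,\qquad x\in\R.
\end{equation}

The local theory of compressible viscous flow was founded by Nash \cite{Nash} and Itaya \cite{Itaya} in classes of bounded H\"older functions. For large data, Kazhikhov and Shelukhin \cite{KS} proved that \eqref{ns} is globally solvable on a bounded interval, and their argument also covers periodic data. Kazhikhov \cite{K} treated the whole line for data of finite energy relative to the far field. For $H^1$ perturbations of a constant state, Jiang \cite{J1,J2} bounded $v$ uniformly in time, and Li and Liang \cite{LL} did the same for $\t$. Huang and Wang \cite{HW} extended these bounds to large $H^1$ perturbations of weak contact and rarefaction waves. Recent developments include far field vacuum \cite{LX}, optimal decay rates \cite{LiLiu} and temperature-dependent transport coefficients \cite{WZ1,WZ2}. Discontinuous data were studied in \cite{Hoff,ZA,JZ,WYZ}. The result closest to ours is that of Jiang and Zlotnik \cite{JZ}, who proved global well-posedness on the line for large data in Lebesgue spaces relative to the far field.

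It is noted that all these results on the line impose an integrability condition at infinity. Data which keep oscillating have been treated when the far fields are small periodic perturbations of constants, see \cite{HY,HXY} for isentropic flow; there the periodic solutions serve as a known background. For general bounded data, for instance large quasi-periodic data, no such background is available. To our knowledge it has remained open, even for smooth data, whether the solution can then break down in finite time by drawing energy from infinity. The corresponding question for two-dimensional incompressible flow was settled by Giga, Matsui and Sawada \cite{GMS}, see also Zelik \cite{Z}. Their proofs rely on the maximum principle for the vorticity, which has no counterpart for \eqref{ns}. The aim of this paper is to show that such a breakdown does not occur.

\

Before stating the results, we fix the notion of solution. A triple $(v,u,\t)$ with $v,\t>0$ is a \emph{bounded weak solution} if it satisfies \eqref{ns} in the sense of distributions and, for every $T>0$,
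\begin{gather*}
v,\ v^{-1},\ u,\ \t,\ \t^{-1}\in L^\infty(\R\times(0,T)),\qquad u_x,\ \t_x\in L^2_{\loc}(\R\times[0,T]),\\
(v,u,\t)\in C([0,T];L^2_{\loc}(\R)).
\end{gather*}
With $\Phi(z)=z-\ln z-1$, we put
$$
\eta=\frac{u^2}{2}+\Phi(v)+\cv\Phi(\t),\qquad D=\frac{u_x^2}{v\t}+\frac{\k\t_x^2}{v\t^2},
$$
and, for a bounded interval $J$,
$$
\En(J,t)=\int_J\eta(x,t)\,dx+\int_0^t\!\!\int_JD\,dxds.
$$

Our first result is

\begin{theorem}{\bf (Bounded data)}\label{theorem1}
For any data satisfying \eqref{data}, the problem \eqref{ns}-\eqref{initial} has a unique global bounded weak solution. There is a constant $C$, depending only on $\k,\cv,m_0$, such that for every bounded interval $J$ and every $t\ge0$,
\begin{equation}\label{main1}
\En(J,t)\le\En(J,0)+Ce^{Ct}.
\end{equation}
For every $T>0$ there is a constant $C_T$, depending only on $\k,\cv,m_0,T$, such that
\begin{equation}\label{main2}
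C_T^{-1}\le v,\ \t\le C_T,\qquad |u|\le C_T\qquad\text{in }\R\times[0,T],
\end{equation}
and, for every interval $J$ of length one,
\begin{equation}\label{main3}
\begin{aligned}
&\sup_{0<t\le T}t\|(u_x,\t_x)\|_{L^2(J)}^2\\
&\quad+\int_0^T\Big(\|(u_x,\t_x)\|_{L^2(J)}^2+t^2\|(u_x,\t_x)\|_{L^\infty(J)}^4\Big)dt\le C_T.
\end{aligned}
\end{equation}
\end{theorem}

\begin{remark}
The error term in \eqref{main1} does not depend on the length of $J$. Thus the energy and the accumulated dissipation per unit mass, averaged over the whole line, are bounded uniformly in time. The pointwise bounds \eqref{main2} depend on $T$, and we do not claim that they are uniform.
\end{remark}

\begin{remark}
Theorem \ref{theorem1} cannot follow from purely local estimates. Indeed,
$$
v=1-t,\qquad u=-x,\qquad \t=2(1-t)^{-1/\cv}-1
$$
solves \eqref{ns}, has smooth data with $v_0=\t_0=1$, and collapses everywhere at $t=1$. In particular, the bound on $u_0$ cannot be replaced by a bound on its derivatives.
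\end{remark}

The second result shows that the solution inherits the spatial structure of the data. We write $U=(v,u,\t)$.

\begin{theorem}{\bf (Dependence on the data)}\label{theorem2}
Let $U$ be the solution in Theorem \ref{theorem1}.
\begin{itemize}
\item[(i)] If $U_0^n$ satisfy \eqref{data} with the same $m_0$ and $U_0^n\to U_0$ in $L^1_{\loc}(\R)$, then $v^n\to v$ in $C([0,T];L^1_{\loc}(\R))$ for every $T$, and $(u^n,\t^n)\to(u,\t)$ locally uniformly in $\R\times(0,\infty)$.
\item[(ii)] If $U_0(x)\to U_\pm$ as $x\to\pm\infty$, at any rate, then $U(x,t)\to U_\pm$ as $x\to\pm\infty$ for every $t>0$.
\item[(iii)] If $U_0$ is almost periodic in the sense of Bohr, then so is $U(\cdot,t)$ for every $t>0$, and the mean values of $v$, $u$ and $E$ are conserved.
\end{itemize}
\end{theorem}

Let us describe the strategy, which is adapted from Huang and Wang \cite{HW}. They close the basic energy estimate under an a priori hypothesis of size $M$ by arranging that every constant $C(M)$ is multiplied by a small parameter, the wave strength. They then bound $v$ by a localized form of the representation formula of \cite{KS,J1}. In our problem the error in the energy estimate is the flux through the ends of an interval. It is cubic, it contains $1/v$, and the data provide no small parameter. We use the length $\tau$ of a time step instead.

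Suppose that $\En(J,t)\le ML$ whenever $|J|=L$. All of this energy may be concentrated near one point, so the representation formula on a unit interval loses factors exponential in $L$. On a well chosen interval of length $1/L$, however, it bounds $v$ from above and below independently of $L$. A cut-off function which moves with this short interval then bounds the flux during one step by $C(M)(\sqrt\tau L+L^{-1})$, and this can be absorbed. Each step replaces $L$ by $4L$ but leaves $M$ unchanged. Hence the same $\tau$ serves for all steps, and \eqref{main1} follows. The remaining estimates are local versions of known ones: the estimate of $E^2+u^4$ from \cite{KS,AKM}, the iteration of Alikakos \cite{Al}, and estimates of the effective viscous flux in the spirit of \cite{Hoff,Li}.

\

Section 2 contains the facts on finite energy solutions that we need. Theorems \ref{theorem1} and \ref{theorem2} are proved in Sections 3 and 4, respectively.

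\

\emph{Notations.} The letter $C$ denotes positive constants depending only on $\k,\cv,m_0$. We write $C(M)$, $C(A)$ or $C_T$ when they depend also on $M$, $A$ or $T$. A unit interval is a closed interval of length one. Integrals without a domain are taken over $\R$.

\section{Preliminaries}

We approximate bounded data by data of finite energy, for which the following result is classical, see \cite{K,AKM} and also \cite{LL}.

\begin{lemma}\label{regular}
Let $(v_0-1,u_0,\t_0-1)\in C_c^\infty(\R)$ and $v_0,\t_0>0$. Then \eqref{ns}-\eqref{initial} has a global smooth solution. For each $T>0$, the functions $v,\t$ have positive lower and upper bounds on $\R\times[0,T]$, and
$$
(v-1,u,\t-1)\in C([0,T];H^1(\R)),\qquad (u_x,\t_x)\in L^2(0,T;H^1(\R)).
$$
\end{lemma}

We call these solutions \emph{regular}, and we use Lemma \ref{regular} only qualitatively. Set
$$
\s=\frac{u_x-\t}{v},\qquad q=\frac{\k\t_x}{v},\qquad G=\s u+q.
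$$
A regular solution satisfies
\begin{equation}\label{eqs}
(\ln v)_t=\s+p,\qquad u_t=\s_x,\qquad E_t=G_x,\qquad \cv\t_t=q_x+\s u_x.
\end{equation}
We shall use two expressions for the energy flux:
\begin{equation}\label{G}
G=\frac1v\Big(\frac{u^2}{2}+\k\t\Big)_x-pu
=\frac{\k E_x}{\cv v}+\Big(1-\frac{\k}{\cv}\Big)\frac{uu_x}{v}-pu.
\end{equation}
Since $(\cv\ln\t+\ln v)_t=(q/\t)_x+D$, we also have
\begin{equation}\label{entropy}
\eta_t+D=F_x,\qquad F=G+u-\frac q\t.
\end{equation}

The representation formula of \cite{KS} is needed in the following form.

\begin{lemma}\label{repre}
For a regular solution, let $P(x,t)=\int_0^t\s(x,s)ds$. Then $P_x=u-u_0$ and
\begin{equation}\label{v-repre}
v(x,t)e^{-P(x,t)}=v_0(x)+\int_0^t\t(x,s)e^{-P(x,s)}ds.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eqs}, $P_{xt}=u_t$ and $(ve^{-P})_t=pve^{-P}=\t e^{-P}$.
\end{proof}

Finally, we record two elementary inequalities. The growth of $\Phi$ at $0$ and $\infty$ gives
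\begin{equation}\label{eta}
|u|+E+v+|\ln v|\le C(1+\eta).
\end{equation}
If $J$ is a unit interval, $w\in H^1(J)$ and $0<\delta\le1$, then comparing $w$ with its mean on a subinterval of length $\delta$ gives
\begin{equation}\label{interp}
\|w\|_{L^\infty(J)}^2\le2\delta\int_Jw_x^2dx+2\delta^{-2}\Big(\int_J|w|dx\Big)^2.
\end{equation}

\section{Proof of Theorem \ref{theorem1}}

The existence part rests on the following estimates.

\begin{proposition}\label{prop}
{\bf (A priori estimates)} Every regular solution whose data satisfy \eqref{data} obeys \eqref{main1}-\eqref{main3}, with constants as in Theorem \ref{theorem1}.
\end{proposition}

Assume Proposition \ref{prop} for the moment. Given data satisfying \eqref{data}, replace them by $(1,0,1)$ outside $[-n,n]$ and mollify at scale $1/n$. The new data $U_0^n$ satisfy \eqref{data} and converge to $U_0$ in $L^1_{\loc}$. Let $U^n$ be the corresponding regular solutions.

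By \eqref{main2}, \eqref{main3} and \eqref{eqs}, the sequence $(u^n,E^n)$ is uniformly bounded, and it is bounded in
$$
L^2(0,T;H^1_{\loc})\cap H^1(0,T;H^{-1}_{\loc})\cap L^\infty(\delta,T;H^1_{\loc})
$$
for all $0<\delta<T$. By the Aubin-Lions lemma, a subsequence converges locally uniformly in $\R\times(0,\infty)$, and then so does $\t^n$. The limit $(u,E)$ belongs to the first two spaces, hence to $C([0,T];L^2_{\loc})$, and it takes the prescribed initial values.

Next, $P^n(x,0)=0$, $P^n_x$ is uniformly bounded, and $P^n_t=\s^n$ is bounded in $L^2_{\loc}$. So $P^n$ is equicontinuous, and a further subsequence converges locally uniformly in $\R\times[0,\infty)$. By dominated convergence, so does $\int_0^t\t^ne^{-P^n}ds$. Now \eqref{v-repre} shows that $v^n$ converges in $C([0,T];L^1_{\loc})$.

The fluxes in \eqref{ns} are affine in $(u_x^n,\t_x^n)$, which converge weakly in $L^2_{\loc}$, and their coefficients are bounded and converge strongly. Thus the limit is a bounded weak solution. It satisfies \eqref{main1}-\eqref{main3} by lower semicontinuity, and it satisfies the identities of Lemma \ref{repre}. We use \eqref{v-repre} to define $v$ at every point. Uniqueness is proved in Lemma \ref{unique} below.

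\

We turn to Proposition \ref{prop}. In Lemmas \ref{harnack}-\ref{high}, $(v,u,\t)$ is a regular solution whose data satisfy \eqref{data}. The first lemma is a Harnack inequality for $v$. Its constant depends neither on the length of the interval nor on time.

\begin{lemma}\label{harnack}
Let $I$ be a compact interval and $a(t)=\big(\int_I\t\,dx\big)\big(\int_ID\,dx\big)$. If
$$
\sup_{0\le t\le t_1}\int_I|u|\,dx\le A,\qquad \int_0^{t_1}a(t)\,dt\le A,
$$
then $\max_Iv(\cdot,t)\le C(A)\min_Iv(\cdot,t)$ for $0\le t\le t_1$.
\end{lemma}

\begin{proof}
Upper and lower stars denote the maximum and the minimum over $I$ at a fixed time. Put $z=ve^{-P}$ and $b=(e^{-P})_*$. Since $P_x=u-u_0$,
\begin{equation}\label{b}
b\le e^{-P}\le e^{2A}b\qquad\text{on }I.
\end{equation}
By Cauchy's inequality,
$$
\sqrt{\t^*}-\sqrt{\t_*}\le\int_I\frac{|\t_x|}{2\sqrt\t}dx
\le\frac12\Big(\int_I\frac{\t_x^2}{v\t^2}dx\Big)^{1/2}\Big(\int_I\t v\,dx\Big)^{1/2},
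$$
so that $\t^*\le2\t_*+Cav^*$. Let $Z(t)=m_0^{-1}+\int_0^t\t_*b\,ds$. Formula \eqref{v-repre} gives $z_*\ge Z$. Since $bv^*\le z^*$, it also gives
$$
z^*(t)\le m_0+e^{2A}\int_0^t\t^*b\,ds\le C(A)Z(t)+C(A)\int_0^taz^*\,ds.
$$
As $Z$ is nondecreasing, Gronwall's inequality yields $z^*\le C(A)Z\le C(A)z_*$. Together with \eqref{b}, this proves the lemma.
\end{proof}

In the next two lemmas we fix $M\ge1$, $0<\tau\le1$ and $0\le t_0<t_1\le t_0+\tau$, and we define
\begin{align*}
f(x)&=\eta(x,t_0)+\eta(x,t_1)+\frac1\tau\int_{t_0}^{t_1}\eta(x,t)\,dt+\int_0^{t_1}D(x,t)\,dt,\\
g(x)&=\max_{t_0\le t\le t_1}|\ln v(x,t)|.
\end{align*}
We first show that, where $f$ is bounded on average, most particles keep a moderate specific volume during the whole step.

\begin{lemma}\label{paths}
There is $\tau_0(M)>0$ with the following property. If $\tau\le\tau_0(M)$ and $J$ is a unit interval with $\int_Jf\,dx\le3M$, then $\int_Jg\,dx\le C(M)$.
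\end{lemma}

\begin{proof}
Let $\beta(x)=\mathrm{dist}(x,\partial J)$ and $V(t)=\int_J\beta v\,dx$. On the middle half $J'$ of $J$ we have $\beta\ge\frac14$. So Jensen's inequality and \eqref{eta} give
$$
V(t_0)\ge\frac18\exp\Big(2\int_{J'}\ln v(x,t_0)dx\Big)\ge C(M)^{-1}.
$$
Since $V'=-\int_J\beta'u\,dx$, we have $|V(t)-V(t_0)|\le CM\tau$ on $[t_0,t_1]$. Hence $V\ge C(M)^{-1}$ there, if $\tau_0(M)$ is small enough.

Put
$$
Q(x,t)=\int_{t_0}^t\s(x,s)ds,\qquad \bar Q(t)=\frac1{V(t)}\int_J\beta vQ\,dx.
$$
Then $Q_x=u-u(\cdot,t_0)$, and therefore
\begin{equation}\label{osc}
|Q(x,t)-\bar Q(t)|\le\|u(t)\|_{L^2(J)}+\|u(t_0)\|_{L^2(J)},\qquad x\in J.
\end{equation}
Differentiating the identity $\int_J\beta v(Q-\bar Q)dx=0$ and integrating by parts, we get
\begin{align*}
V\bar Q'&=\int_J\beta(u_x-\t)dx+\int_J\beta u_x(Q-\bar Q)dx\\
&=-\int_J\Big(\beta'u\,(1+Q-\bar Q)+\beta\t+\beta u\big(u-u(\cdot,t_0)\big)\Big)dx.
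\end{align*}
By \eqref{eta} and \eqref{osc},
$$
|\bar Q'(t)|\le C(M)\int_J\big(1+\eta(x,t)+\eta(x,t_0)\big)dx.
$$
Since $\bar Q(t_0)=0$, it follows that $|\bar Q(t_1)|\le C(M)$. Using \eqref{osc} again, we find $|Q(x,t_1)|\le C(M)$ on $J$. The first equation in \eqref{eqs} now gives
$$
\int_{t_0}^{t_1}\!\!\int_Jp\,dxdt=\int_J\big(\ln v(x,t_1)-\ln v(x,t_0)-Q(x,t_1)\big)dx\le C(M).
$$
Finally, $|(\ln v)_t|=|u_x|/v\le\frac12(D+p)$, and the lemma follows.
\end{proof}

The key estimate is the following.

\begin{lemma}\label{flux}
Let $L$ be a positive integer and $\tau\le\tau_0(M)$. Suppose that
\begin{equation}\label{apriori}
\En(J,t)\le ML\qquad\text{whenever }|J|=L,\quad 0\le t\le t_1.
\end{equation}
Then every closed interval of length $L$ contains a point $x_*$ such that
\begin{equation}\label{flux-est}
\Big|\int_{t_0}^{t_1}F(x_*,t)\,dt\Big|\le C(M)\big(\sqrt\tau L+L^{-1}\big).
\end{equation}
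The constant is independent of $L$, $\tau$, $t_0$ and $t_1$.
\end{lemma}

\begin{proof}
We divide the proof into three steps.

\step{1} We select a short interval. By \eqref{apriori}, the integral of $f$ over the given interval is at most $3ML$. Thus this interval contains a unit interval on which the integral of $f$ is at most $3M$. We apply Lemma \ref{paths} to that unit interval and divide it into $L$ equal parts. One of the parts, $I=[x_1,x_2]$, satisfies
\begin{equation}\label{I}
|I|=L^{-1},\qquad \int_I(f+g)\,dx\le C(M)L^{-1}.
\end{equation}
Choose $x_*\in I$ with $f(x_*)+g(x_*)\le C(M)$, and put
$$
e(t)=\int_IE\,dx,\qquad d(t)=\int_ID\,dx.
$$
From \eqref{eta} and \eqref{apriori},
\begin{equation}\label{e-sup}
e(t)\le C(M)L,\qquad 0\le t\le t_1,
\end{equation}
while \eqref{eta} and \eqref{I} give
\begin{equation}\label{e-int}
e(t_0)+e(t_1)+\frac1\tau\int_{t_0}^{t_1}e(t)\,dt+\int_0^{t_1}d(t)\,dt\le C(M)L^{-1}.
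\end{equation}
The powers of $L$ cancel in the hypotheses of Lemma \ref{harnack}:
$$
\int_I|u|\,dx\le\big(2L^{-1}e(t)\big)^{1/2}\le C(M),\qquad \int_0^{t_1}e(t)d(t)\,dt\le C(M).
$$
That lemma and the bound on $g(x_*)$ imply
\begin{equation}\label{v-I}
C(M)^{-1}\le v\le C(M)\qquad\text{in }I\times[t_0,t_1].
\end{equation}

\step{2} We estimate the energy flux. For $x\in I$ and $t_0\le t\le t_1$, let
$$
\ell(t)=\int_Iv\,dx,\qquad \xi(x,t)=\frac1{\ell(t)}\int_{x_1}^xv(y,t)\,dy,\qquad h(\xi)=3\xi^2-2\xi^3.
$$
Then $\ell^{-1}\le C(M)L$ by \eqref{v-I}, and
$$
\xi_x=\frac v\ell,\qquad |\xi_t|\le\frac4\ell\|u\|_{L^\infty(I)}.
$$
Since $h(0)=0$ and $h(1)=1$, the equation $E_t=G_x$ gives
\begin{equation}\label{cut}
G(x_2,t)=\frac{d}{dt}\int_Ih(\xi)E\,dx-\int_Ih'(\xi)\xi_tE\,dx+\frac1\ell\int_Ih'(\xi)vG\,dx.
\end{equation}
In the last term we insert the first formula in \eqref{G} and integrate by parts. As $h'(0)=h'(1)=0$,
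$$
\frac1\ell\int_Ih'(\xi)vG\,dx=-\frac1{\ell^2}\int_Ih''(\xi)v\Big(\frac{u^2}2+\k\t\Big)dx-\frac1\ell\int_Ih'(\xi)\t u\,dx.
$$
No derivative of $v$ appears here. By Cauchy's inequality, \eqref{v-I} and \eqref{e-sup},
$$
\|u\|_{L^\infty(I)}\le(2Le)^{1/2}+\int_I|u_x|\,dx\le C(M)\big(L+\sqrt{de}\,\big).
$$
Using \eqref{e-sup} once more, we bound the last two terms of \eqref{cut} in absolute value by
$$
C(M)\big(L^2e+Le\|u\|_{L^\infty(I)}\big)\le C(M)L^2\big(e+\sqrt{de}\,\big).
$$
By \eqref{e-int}, the integral of $e+\sqrt{de}$ over $[t_0,t_1]$ is at most $C(M)\sqrt\tau L^{-1}$. Integrating \eqref{cut} in time, we obtain
\begin{equation}\label{G-est}
\Big|\int_{t_0}^{t_1}G(x_2,t)\,dt\Big|\le C(M)\big(\sqrt\tau L+L^{-1}\big).
\end{equation}

\step{3} The time integrals of $G(x_2,t)$ and $G(x_*,t)$ differ by at most $e(t_0)+e(t_1)$, because $E_t=G_x$. So \eqref{G-est} holds at $x_*$ as well. The other terms of $F$ are controlled by $f(x_*)\le C(M)$ and \eqref{v-I}:
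$$
\int_{t_0}^{t_1}\Big(|u|+\frac{|q|}\t\Big)(x_*,t)\,dt
\le C\int_{t_0}^{t_1}\Big(1+\eta+\sqrt{D/v}\Big)(x_*,t)\,dt\le C(M)\sqrt\tau.
$$
This proves \eqref{flux-est}.
\end{proof}

We can now close the basic energy estimate and bound the specific volume.

\begin{lemma}\label{basic}
The estimate \eqref{main1} holds, and $C_T^{-1}\le v\le C_T$ in $\R\times[0,T]$.
\end{lemma}

\begin{proof}
By \eqref{data}, $\eta(x,0)\le M_0$ for some $M_0\ge1$ depending only on $m_0$ and $\cv$. Put $M=6M_0$. Fix $\tau\le\min\{1,\tau_0(M)\}$ and a positive integer $L_0$ such that the constant in \eqref{flux-est} satisfies
\begin{equation}\label{choice}
2C(M)\big(\sqrt\tau+L_0^{-2}\big)\le M_0.
\end{equation}
With $L_n=4^nL_0$, we claim that for every bounded interval $J$,
\begin{equation}\label{induction}
\En(J,t)\le\En(J,0)+M_0L_n,\qquad 0\le t\le n\tau.
\end{equation}
This is clear for $n=0$. Assume it for some $n$, and set $L=L_n$ and $t_0=n\tau$. The function $N(t)=\sup_{|J|=L}\En(J,t)$ is continuous by Lemma \ref{regular}, and $N\le2M_0L$ on $[0,t_0]$.

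Let $t_1\in(t_0,t_0+\tau]$ be such that $N\le ML$ on $[0,t_1]$. Given any interval $J=[y_-,y_+]$, Lemma \ref{flux} provides points $x_-\in[y_--L,y_-]$ and $x_+\in[y_+,y_++L]$ satisfying \eqref{flux-est}. By \eqref{entropy}, \eqref{induction} and \eqref{choice},
\begin{align*}
\En(J,t_1)&\le\En([x_-,x_+],t_0)+\int_{t_0}^{t_1}\big(F(x_+,t)-F(x_-,t)\big)dt\\
&\le\En([x_-,x_+],0)+2M_0L\ \le\ \En(J,0)+4M_0L.
\end{align*}
In particular $N(t_1)\le5M_0L<ML$. By continuity, $N$ cannot reach $ML$ on $[t_0,t_0+\tau]$. So the last estimate holds for all $t_1$ in this interval, which proves \eqref{induction} for $n+1$. Taking $n=\lceil t/\tau\rceil$ gives \eqref{main1}.

On a unit interval $J$ we now have $\En(J,t)\le C_T$ for $t\le T$. Lemma \ref{harnack} gives $\max_Jv\le C_T\min_Jv$, and at each time $\Phi(v)\le C_T$ at some point of $J$. The bounds on $v$ follow.
\end{proof}

For the remaining estimates, let $T\ge1$ and introduce the weights
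$$
\chi_r(x)=r^{-1}e^{-|x-y|/r},\qquad 0<r\le1,\quad y\in\R.
$$
They satisfy $\int\chi_rdx=2$ and $|\chi_r'|\le\chi_r/r$. All constants below are independent of $r$ and $y$. We multiply $E_t=G_x$ by $\chi_rE$, and $u_t=\s_x$ by $\chi_r|u|^{k-2}u$ with $k\ge2$. The second formula in \eqref{G}, the bounds on $v$ and Cauchy's inequality give, for $t\le T$,
\begin{equation}\label{E2}
\frac d{dt}\int\chi_rE^2dx+C_T^{-1}\int\chi_rE_x^2dx\le C_T\int\chi_r\big(u^2u_x^2+\t^2u^2+r^{-2}E^2\big)dx
\end{equation}
and, with $C_T$ independent of $k$,
\begin{equation}\label{uk}
\begin{aligned}
&\frac d{dt}\int\chi_r|u|^kdx+C_T^{-1}k^2\int\chi_r|u|^{k-2}u_x^2dx\\
&\qquad\le C_Tk^2\int\chi_r\big(\t^2|u|^{k-2}+r^{-2}|u|^k\big)dx.
\end{aligned}
\end{equation}

\begin{lemma}\label{u-bound}
We have $|u|\le C_T$ in $\R\times[0,T]$, and
\begin{equation}\label{L2}
\sup_{0\le t\le T}\int\chi_1E^2dx+\int_0^T\!\!\int\chi_1\big(E_x^2+\t^4\big)dxdt\le C_T.
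\end{equation}
\end{lemma}

\begin{proof}
Take $r=1$, and add to \eqref{E2} a large multiple of \eqref{uk} with $k=4$. This absorbs the term $u^2u_x^2$ and leaves at most $C_T\int\chi_1(1+E^3)dx$ on the right. On a unit interval $J$, Lemma \ref{basic} gives $\int_JE\,dx\le C_T$. Hence, by \eqref{interp},
$$
\int_JE^3dx\le C_T\|E\|_{L^\infty(J)}^2\le C_T\delta\int_JE_x^2dx+C_T\delta^{-2}.
$$
We sum over $J=[j,j+1]$ with weights $\chi_1(j)$ and choose $\delta$ small. This proves the bounds on $E$ and $E_x$ in \eqref{L2}. The bound on $\t^4$ follows from $\int_JE^4dx\le C\|E\|_{L^2(J)}^2\|E\|_{H^1(J)}^2$.

Next let
$$
Y_k=\max\Big\{m_0^k,\ \sup_{y\in\R,\,t\le T}\int\chi_1|u|^kdx\Big\},\qquad w=|u|^{k/2}.
$$
The right side of \eqref{uk} is at most $C_Tk^2\int\chi_1(1+\t^2)(1+w^2)dx$, and the left side controls $\int\chi_1w_x^2dx$. For $k\ge4$, \eqref{L2} and \eqref{interp} give
$$
\int_J(1+\t^2)(1+w^2)dx\le C_T\Big(\delta\int_Jw_x^2dx+\delta^{-2}Y_{k/2}^2\Big).
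$$
Taking $\delta$ to be a small multiple of $k^{-2}$, we obtain $Y_k\le C_Tk^6Y_{k/2}^2$. Since $Y_2\le C_T$ and the product of $(C_Tk^6)^{1/k}$ over $k=4,8,16,\dots$ converges, $Y_k^{1/k}\le C_T$ along this sequence. Letting $k\to\infty$ gives $|u|\le C_T$.
\end{proof}

\begin{lemma}\label{high}
We have $C_T^{-1}\le\t\le C_T$ in $\R\times[0,T]$, and \eqref{main3} holds.
\end{lemma}

\begin{proof}
We use the equations for $\s$ and $q$, which contain no derivative of $v$ in $x$.

\step{1} Since $u$ is bounded, we can absorb the term $u^2u_x^2$ in \eqref{E2} by a large multiple of \eqref{uk} with $k=2$. The remaining right side is at most $C_Tr^{-2}\int\chi_r(E^2+u^2)dx$. By \eqref{data} and Gronwall's inequality,
\begin{equation}\label{scale1}
\int\chi_r\t^2dx+\int_0^t\!\!\int\chi_r(\s^2+q^2)dxds\le C_T,\qquad 0\le t\le r^2T.
\end{equation}

\step{2} Differentiating $v\s=u_x-\t$ and $vq=\k\t_x$ in time, we find
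\begin{align*}
(v\s^2)_t&=2\s\Big(\s_x-\frac q\cv\Big)_x-\Big(1+\frac2\cv\Big)\s^2u_x,\\
(vq^2)_t&=\frac{2\k}\cv\,q\,(q_x+\s u_x)_x-q^2u_x.
\end{align*}
We integrate against $\chi_r$. In the last term of each line we move the derivative off $u$ and use $|u|\le C_T$. This gives
\begin{align}
\frac d{dt}\int\chi_rv\s^2dx+\int\chi_r\s_x^2dx&\le C_T\int\chi_r\big(r^{-2}\s^2+q^2\big)dx,\label{sig}\\
\frac d{dt}\int\chi_rvq^2dx+\frac\k\cv\int\chi_rq_x^2dx&\le C_T\int\chi_r\big(r^{-2}q^2+\s^4+\t^4\big)dx.\label{q}
\end{align}
The same integration by parts in $v\s^4=\s^3u_x-\s^3\t$, followed by Young's inequality, yields
$$
\int\chi_r\s^4dx\le C_T\int\chi_r\big(\s_x^2+r^{-2}\s^2+\t^4\big)dx.
$$
We add a large multiple of \eqref{sig} to \eqref{q}, multiply by $t$ and integrate. For $t\le r^2T$ we have $tr^{-2}\le T$ and $t\chi_r\le T\chi_1$. Thus \eqref{scale1} and \eqref{L2} imply
\begin{equation}\label{scale2}
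t\int\chi_r(\s^2+q^2)dx+\int_0^ts\int\chi_r(\s_x^2+q_x^2)dxds\le C_T,\qquad 0\le t\le r^2T.
\end{equation}

\step{3} Given $0<t\le T$, choose $r=\sqrt{t/T}$. By \eqref{scale1} and \eqref{scale2},
$$
\t(y,t)\le\frac1r\int_y^{y+r}\t\,dx+\int_y^{y+r}|\t_x|\,dx\le C_T\big(1+rt^{-1/2}\big)\le C_T.
$$
For the lower bound, note that
$$
\cv\t_t-\Big(\frac{\k\t_x}{v}\Big)_x=\frac{u_x^2-\t u_x}{v}\ge-\frac{\t^2}{4v}\ge-C_T\t^2.
$$
The comparison principle gives $\t\ge(m_0+C_Tt)^{-1}$.

Finally, take $r=1$. On a unit interval $J$, Sobolev's inequality and \eqref{scale2} give
$$
t^2\|(\s,q)\|_{L^\infty(J)}^4\le Ct^2\|(\s,q)\|_{L^2(J)}^2\|(\s,q)\|_{H^1(J)}^2\le C_T\,t\|(\s,q)\|_{H^1(J)}^2.
$$
Since $u_x=v\s+\t$ and $\k\t_x=vq$, estimate \eqref{main3} follows from \eqref{scale1} and \eqref{scale2}.
\end{proof}

Lemmas \ref{basic}-\ref{high} prove Proposition \ref{prop}. The next lemma completes the proof of Theorem \ref{theorem1}.

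\begin{lemma}\label{unique}
Let $(v,u,\t)$ be a bounded weak solution satisfying \eqref{main3}. Then any bounded weak solution $(\tilde v,\tilde u,\tilde\t)$ with the same initial data coincides with it.
\end{lemma}

\begin{proof}
In this proof, $K$ denotes constants depending on $T$ and on the bounds for the two solutions. Put $(\phi,\psi,\zeta)=(\tilde v-v,\tilde u-u,\tilde E-E)$. By \eqref{ns} and \eqref{G},
\begin{equation}\label{diff}
\phi_t=\psi_x,\qquad \psi_t=\Big(\frac{\psi_x}{\tilde v}+f_1\Big)_x,\qquad \zeta_t=\Big(\frac{\k\zeta_x}{\cv\tilde v}+f_2\Big)_x,
\end{equation}
where
\begin{align*}
|f_1|&\le K\big((1+|u_x|)|\phi|+|\psi|+|\zeta|\big),\\
|f_2|&\le K\big(|\psi_x|+(1+|u_x|+|\t_x|)(|\phi|+|\psi|)+|\zeta|\big).
\end{align*}
For $j\in\mathbb Z$, let $J_j=[j,j+1]$ and $J_j'=[j-1,j+2]$, and define
\begin{align*}
X(t)&=\sup_j\Big(\sup_{s\le t}\int_{J_j}\psi^2dx+\int_0^t\!\!\int_{J_j}\psi_x^2dxds\Big),\\
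Y(t)&=\sup_j\sup_{s\le t}\int_{J_j}\zeta^2dx.
\end{align*}
We test the last two equations in \eqref{diff} with $\beta_j^2\psi$ and $\beta_j^2\zeta$. Here the $\beta_j$ are translates of one cut-off function, equal to one on $J_j$ and supported in $J_j'$. This is legitimate since $\psi,\zeta\in L^2(0,T;H^1_{\loc})\cap H^1(0,T;H^{-1}_{\loc})$. We obtain
\begin{equation}\label{XY}
\begin{aligned}
X(t)&\le K\sup_j\int_0^t\!\!\int_{J_j'}(f_1^2+\psi^2)dxds,\\
Y(t)&\le K\sup_j\int_0^t\!\!\int_{J_j'}(f_2^2+\zeta^2)dxds.
\end{aligned}
\end{equation}
In particular $X$ is finite by \eqref{main3}, and $Y$ is finite because $\zeta$ is bounded.

By \eqref{main3}, the functions $g_j(s)=1+s\|(u_x,\t_x)(s)\|_{L^\infty(J_j')}^2$ are bounded in $L^2(0,T)$ uniformly in $j$. Also, $\phi_t=\psi_x$ gives $\int_{J_j}\phi^2(x,s)dx\le sX(s)$. Therefore
\begin{equation}\label{X}
X(t)\le K\sup_j\int_0^t(g_jX+Y)\,ds\le K\|X\|_{L^2(0,t)}+K\int_0^tY\,ds.
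\end{equation}
Since $Y$ is nondecreasing, squaring and applying Gronwall's inequality gives $X(t)\le KtY(t)$. Inserting this in the right side of \eqref{X}, we get $X(t)\le K\|Y\|_{L^2(0,t)}$. Moreover, $\int_{J_j}(\phi^2+\psi^2)(x,s)dx\le KsY(s)$. The second inequality in \eqref{XY} now yields
$$
Y(t)\le KX(t)+K\sup_j\int_0^tg_jY\,ds\le K\|Y\|_{L^2(0,t)}.
$$
Hence $Y=0$ on $[0,T]$, and then $X=0$ and $\phi=0$.
\end{proof}

\section{Proof of Theorem \ref{theorem2}}

The solutions $U^n$ in (i) satisfy \eqref{main2}, \eqref{main3} with common constants, and they satisfy the identities of Lemma \ref{repre}. So the compactness argument following Proposition \ref{prop} applies to every subsequence. By Lemma \ref{unique}, each limit equals $U$. This proves (i).

The same argument shows that $P^n$ and $\int_0^t\t^ne^{-P^n}ds$ converge locally uniformly. In view of \eqref{v-repre}, we conclude that under the assumptions of (i),
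\begin{equation}\label{point}
v_0^n(0)\to v_0(0)\quad\Longrightarrow\quad U^n(0,t)\to U(0,t)\quad\text{for every }t>0.
\end{equation}

By uniqueness, the solution map commutes with translations in $x$. To prove (ii), let $y_n\to\pm\infty$. The data $U_0(\cdot+y_n)$ converge locally uniformly to $U_\pm$, which is a constant solution. Thus \eqref{point} gives $U(y_n,t)\to U_\pm$.

To prove (iii), let $\mathcal H$ be the closure of the set of translates of $U_0$ in the supremum norm. It is compact, and all its elements satisfy \eqref{data}. Fix $t>0$. For $W_0\in\mathcal H$, let $\Gamma(W_0)$ be the value at $(0,t)$ of the solution with data $W_0$. By \eqref{point}, $\Gamma$ is continuous on $\mathcal H$, hence uniformly continuous, and
$$
U(x,t)=\Gamma\big(U_0(\cdot+x)\big).
$$
So $U(\cdot,t)$ is continuous, and for each $\varepsilon>0$ there is $\delta>0$ such that every $\delta$-almost period of $U_0$ is an $\varepsilon$-almost period of $U(\cdot,t)$. Hence $U(\cdot,t)$ is almost periodic.

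Finally, test \eqref{ns} with the piecewise linear function which equals one on $[-n,n]$ and vanishes outside $[-n-1,n+1]$. By \eqref{main2} and \eqref{main3},
$$
\Big|\int_{-n}^n\big((v,u,E)(x,t)-(v,u,E)(x,0)\big)dx\Big|\le C_T,\qquad 0\le t\le T.
$$
Dividing by $2n$ and letting $n\to\infty$ shows that the mean values are conserved. This completes the proof of Theorem \ref{theorem2}.
\hfill$\Box$

\end{document}
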